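\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{{\mathbb F}}
\newcommand{\CV}{{\mathrm{CV}_{\!n}}}
\newcommand{\cv}{{\mathrm{cv}_n}}
\newcommand{\Bo}{B_{\rm out}}
\newcommand{\ep}{\epsilon}
\newcommand{\from}{\colon\thinspace}
\DeclareMathOperator{\Pre}{Pre}

\begin{document}

\title{A short proof of weak convexity in Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qing and Rafi proved that any two points of Outer space are joined by a Lipschitz geodesic on which no loop is ever longer than it is at both ends. We give a short proof. We show that a single weighted multi-loop can always be shortened efficiently by one elementary move, and we pass to all loops at once by minimizing a sum of squares.
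\end{abstract}

\maketitle

\section{Introduction}

Let $\F_n$ be the free group of rank $n\geq 2$. The points of Culler--Vogtmann Outer space $\CV$ are the marked metric graphs of rank $n$ and total length one \cite{CV}. The Lipschitz distance $d(x,y)$ is the logarithm of the least Lipschitz constant of a map $x\to y$ that respects the markings. This metric is asymmetric and its geodesics are usually not unique. By a \emph{geodesic} we mean a continuous path $\gamma\from[0,D]\to\CV$ with $d(\gamma(r),\gamma(r'))=r'-r$ whenever $r\leq r'$. We write $|\alpha|_x$ for the length of a loop $\alpha$ in $x$.

Along greedy folding paths, lengths of loops are quasi-convex; see Dowdall--Taylor \cite[Section 3]{DT}, who build on Bestvina--Feighn \cite{BF}. Qing and Rafi discovered that a better choice of geodesic satisfies an exact maximum principle. The purpose of this paper is to give a simpler proof of their theorem.

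\begin{theorem}[{\cite[Theorem 1.1]{QR}}]\label{Thm:Length}
Any two points $x,y\in\CV$ are joined by a geodesic $\gamma$ from $x$ to $y$ such that
\[
|\alpha|_{\gamma(r)}\leq\max\big(|\alpha|_x,|\alpha|_y\big)
\]
for all loops $\alpha$ and all times $r$.
\end{theorem}

As in \cite{QR}, it follows that the out-going balls $\Bo(x,R)=\{y : d(x,y)\leq R\}$ are weakly convex.

\begin{theorem}[{\cite[Theorem 1.2]{QR}}]\label{Thm:Balls}
For any $y,z\in\Bo(x,R)$, some geodesic from $y$ to $z$ stays in $\Bo(x,R)$.
\end{theorem}

Our argument bounds $|\alpha|_{\gamma(r)}$ by a weighted average of $|\alpha|_x$ and $|\alpha|_y$, with weights that do not depend on $\alpha$ (Theorem~\ref{Thm:Average}). It has two main steps.

\subsection*{Shortening one multi-loop}
Rescale $y$ so that there is a $1$--Lipschitz map $x\to y$, and fix a weighted multi-loop $\mu$. Between $x$ and $y$, the multi-loop loses length at some average rate per unit of volume lost. In Section~\ref{Sec:One} we show that this rate is matched by a single move at $x$: either shrinking one edge, or folding one set of directions at one vertex. To find the fold, we take a minimal subset of a fiber of the map that is crossed often enough by $\mu$, and look at the highest vertex of its convex hull.

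\subsection*{From one multi-loop to all loops}
Different multi-loops call for different moves, but we never have to combine them. In Section~\ref{Sec:Midpoints} we penalize each loop by the square of the amount by which it is too long. To first order, the change in the total penalty is governed by a \emph{single} weighted multi-loop. So one move lowers the volume at no first-order cost, and minimizing gives a point halfway from $x$ to $y$ where no loop is too long. Repeated bisection then gives the geodesic (Section~\ref{Sec:Geodesic}).

\subsection*{Comparison with balanced folding paths}
The proof in \cite[Sections 3--5]{QR} treats all loops simultaneously. A recursive algorithm distributes the volume loss among the sub-gates of $x$, and this determines a speed for every illegal turn. Graphs are decorated with extra vertices and hairs to handle edges that are not maximally stretched, and the local paths are assembled by transfinite induction. We need none of these constructions. We use only the basic properties of the metric listed in Section~\ref{Sec:Prelim}. In exchange, our geodesic is found by compactness, whereas a balanced folding path has explicit folding speeds.

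We do take from \cite{QR} the idea of writing the volume loss as an integral over fibers and studying the convex hull of a fiber. The weighted average in Theorem~\ref{Thm:Average} also appears there, in the proof of Theorem~3.1, for an initial segment of a folding path.

\subsection*{Analogies with Whitehead's algorithm}
Whitehead proved that if some automorphism shortens a finite set of cyclic words, then an elementary one does \cite{Wh}. Theorem~\ref{Thm:One} is a metric analogue, in terms of Stallings' folds \cite{St}. The density condition in its proof is the one familiar from Nash-Williams' theorem on forests \cite{NW}. The penalty argument adapts the idea of Blackwell's approachability theorem \cite{Bl}, in which many inequalities are achieved by responding to one linear combination of them at a time. Building geodesics from intermediate points goes back to Menger \cite{Me}.

\section{Preliminaries}\label{Sec:Prelim}

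\subsection{Outer space}
Let $\cv=\CV\times(0,\infty)$ be the space of marked metric graphs of any total length. Vertices have degree at least three; vertices of degree two are ignored when they arise. For $x\in\cv$, we denote by $|x|$ its total length, or \emph{volume}, by $\hat x\in\CV$ its rescaling to volume one, and by $T_x$ its universal cover. The group $\F_n$ acts freely on $T_x$ and preserves no proper subtree. A \emph{difference of markings} $x\to y$ is a map that lifts to an equivariant map $T_x\to T_y$.

A \emph{loop} is a non-trivial conjugacy class, represented in each graph by an immersed circle. A \emph{multi-loop} is a finite formal sum $\mu=\sum c_i\alpha_i$ of loops with real weights $c_i\geq0$, possibly all zero. Its length is $|\mu|_x=\sum c_i|\alpha_i|_x$.

\subsection{Lipschitz metric}
We use three standard facts about points $x,y\in\CV$.
\begin{itemize}
\item[(F1)] Some difference of markings $x\to y$ has Lipschitz constant $e^{d(x,y)}$, and this number equals $\sup_\alpha|\alpha|_y/|\alpha|_x$. This is due to White; see \cite[Proposition 3.11]{FM}.
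\item[(F2)] The function $d$ satisfies the triangle inequality, and $d(x,y)\geq0$ with equality only if $x=y$ \cite[Proposition 1]{AB}.
\item[(F3)] The metric $d(x,y)+d(y,x)$ induces the usual topology, and its closed balls are compact \cite[Theorems 4.11 and 4.12]{FM}.
\end{itemize}
In particular, lengths of loops are continuous on $\cv$. For $x,y\in\cv$, write $y\preceq x$ if $|\alpha|_y\leq|\alpha|_x$ for every loop $\alpha$. By (F1), this holds exactly when there is a $1$--Lipschitz difference of markings $x\to y$. Set
\[
I(x,y)=\{z\in\cv : y\preceq z\preceq x\}.
\]

\begin{lemma}\label{Lem:Order}
If $y\preceq x$, then $d(\hat x,\hat y)\leq\log(|x|/|y|)$. Moreover, $|y|<|x|$ unless $y=x$, and $I(x,y)$ is compact.
\end{lemma}

\begin{proof}
The first claim follows from (F1), and the second from the first and (F2). Hence, for $z\in I(x,y)$, we have $|y|\leq|z|\leq|x|$, and both $d(\hat x,\hat z)$ and $d(\hat z,\hat x)\leq d(\hat z,\hat y)+d(\hat y,\hat x)$ are bounded independently of $z$. As $I(x,y)$ is closed, it is compact by (F3).
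\end{proof}

\subsection{Folds}
A \emph{direction} at a vertex $v$ of $x$ is the germ of an edge leaving $v$, and a \emph{turn} is a pair of distinct directions. Let $\sigma$ be a set of directions at $v$ with $2\leq\#\sigma<\deg v$. For small $\delta>0$, let $x(\sigma,\delta)$ be the graph obtained by identifying the initial segments of length $\delta$ in the directions of $\sigma$. These segments become one new edge from $v$ to a new vertex $v'$. Since $\#\sigma<\deg v$, no vertex of degree one is created, so $x(\sigma,\delta)\in\cv$. Writing $w_\mu(\sigma)$ for the weighted number of times a multi-loop $\mu$ takes a turn contained in $\sigma$, we have
\begin{equation}\label{Eq:Fold}
|x(\sigma,\delta)|=|x|-(\#\sigma-1)\,\delta,
\qquad
|\mu|_{x(\sigma,\delta)}=|\mu|_x-2\,w_\mu(\sigma)\,\delta.
\end{equation}
Similarly, $w_\mu(e)$ denotes the weighted number of times $\mu$ crosses an edge $e$.

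\section{Shortening one multi-loop}\label{Sec:One}

This section contains all the combinatorics of the paper. Its goal is the following statement.

\begin{theorem}\label{Thm:One}
Let $y\preceq x$ be distinct points of $\cv$, let $\mu$ be a multi-loop, and set
\[
\kappa=\frac{|\mu|_x-|\mu|_y}{|x|-|y|}.
\]
Then there are points $x_\ep\in I(x,y)$, for small $\ep\geq0$, such that $x_0=x$, the length of each loop in $x_\ep$ is an affine function of $\ep$, and
\[
|x_\ep|=|x|-\ep,\qquad |\mu|_{x_\ep}\leq|\mu|_x-\kappa\,\ep.
\]
\end{theorem}

By the Arzel\`a--Ascoli theorem, we can choose a $1$--Lipschitz difference of markings $\phi\from x\to y$ that minimizes $\sum_e|\phi(e)|$, where $|\phi(e)|$ is the length of the path $\phi|_e$. Let $\Phi\from T_x\to T_y$ be its equivariant lift. After straightening, $\Phi$ maps each edge linearly onto a segment or collapses it to a point. A map of this kind is determined by its values on vertices, and is $1$--Lipschitz if it lengthens no edge.

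Call $p\in T_y$ \emph{generic} if it is neither a vertex nor the image of a vertex. The fiber $\Pre(p)=\Phi^{-1}(p)$ then meets each edge at most once. It projects bijectively to a fiber of $\phi$, so it is finite. It is non-empty because $\Phi(T_x)$ is an invariant subtree.

We first show that any two or more points of a fiber lead to a fold towards $y$. We identify the directions at a vertex of $T_x$ with their projections to $x$.

\begin{lemma}\label{Lem:Peak}
Let $p$ be generic, and let $H\subset T_x$ be the convex hull of a set $Q\subset\Pre(p)$ with $\#Q\geq2$. There is a vertex $v\in H$ for which the set $\sigma$ of directions at $v$ pointing into $H$ satisfies $2\leq\#\sigma<\deg v$, and $x(\sigma,\delta)\in I(x,y)$ for all small $\delta$.
\end{lemma}

\begin{proof}
Let $h(q)$ be the distance in $T_y$ from $\Phi(q)$ to $p$. The function $h$ is convex on edges, positive at vertices of $T_x$, and zero at the ends of $H$, which lie in $Q$. Also, $H$ contains a vertex of $T_x$, since $Q$ does not lie in one edge. So the maximum of $h|_H$ is attained at some vertices of $T_x$, which we call \emph{peaks}. At least two directions at a peak point into $H$. An edge that leaves a peak in such a direction cannot increase $h$ initially, so one of the following holds.
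\begin{itemize}
\item The edge \emph{descends}, that is, its image starts out towards $p$.
\item The edge is collapsed. It then misses $Q$, so it lies in $H$ and ends at another peak.
\end{itemize}

Suppose that every direction at every peak points into $H$. Let $C$ be the set of vertices joined to a given peak by paths of collapsed edges. Then $C$ consists of peaks, so it is finite, and all edges leaving $C$ descend. The translates of $C$ are disjoint, because $\Phi(C)$ is a point and $\F_n$ acts freely on $T_y$. Move $\Phi(C)$ slightly towards $p$, and extend this change equivariantly. The images of the edges leaving $C$ and its translates get shorter, and the other image lengths are unchanged. This contradicts the choice of $\phi$. Hence some peak $v$ has $2\leq\#\sigma<\deg v$.

By \eqref{Eq:Fold}, $x(\sigma,\delta)\preceq x$. To map $x(\sigma,\delta)$ to $y$, work in the universal covers. Keep the images of the old vertices, and send the new vertex $v'$ to the point at distance $\delta$ from $\Phi(v)$ towards $p$. Extend equivariantly, and linearly on edges. The new edge maps isometrically. An old edge $e$ that was folded at $j\in\{0,1,2\}$ of its ends now has length $|e|-j\delta$. Its image has length $|\phi(e)|-j\delta$ if $e$ was not collapsed, and at most $j\delta$ if it was. For small $\delta$ no edge is lengthened, so $y\preceq x(\sigma,\delta)$.
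\end{proof}

Now we bring in $\mu=\sum c_i\alpha_i$. Let $g_i\in\F_n$ represent $\alpha_i$. The \emph{lines} of $\mu$ in $T_x$ are the axes $L$ of the elements $gg_ig^{-1}$, one for each $i$ and each coset $g\langle g_i\rangle$, with weight $c_L=c_i$. Thus $w_\mu(e)$ is the total weight of the lines containing a given lift of $e$, and likewise for turns. For a finite set $Q\subset T_x$, define
\[
N(Q)=\sum_{L\cap Q\neq\emptyset}c_L\,\big(\#(L\cap Q)-1\big).
\]
Note that $N(Q)=0$ if $Q$ is a single point. In the next lemma, the integrands are $\F_n$--invariant step functions of $p$, which we regard as functions on $y$.

\begin{lemma}\label{Lem:Loss}
With sums taken over the edges of $x$, we have
\begin{align}
|x|-|y|&=\sum_e\big(|e|-|\phi(e)|\big)+\int_y\big(\#\Pre(p)-1\big)\,dp,\label{Eq:Volume}\\
|\mu|_x-|\mu|_y&\leq\sum_e w_\mu(e)\big(|e|-|\phi(e)|\big)+\int_y 2N\big(\Pre(p)\big)\,dp.\label{Eq:Length}
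\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{Eq:Volume} holds because $\sum_e|\phi(e)|=\int_y\#\Pre(p)\,dp$.

For a line $L$, let $m_L(p)=\#(L\cap\Pre(p))$. Let $L'$ be the axis in $T_y$ of the same group element, and let $m'_L(p)$ be $1$ if $p\in L'$ and $0$ otherwise. Then
\[
\sum_e w_\mu(e)\,|\phi(e)|-|\mu|_y=\int_y\sum_L c_L\big(m_L(p)-m'_L(p)\big)\,dp.
\]
Let $p$ be generic. If $m_L(p)=1$, then $\Phi(L)$ passes from one side of $p$ to the other exactly once, so $p$ separates the ends of $L'$ and $m'_L(p)=1$. If $m_L(p)\geq2$, then $m_L(p)\leq2(m_L(p)-1)$. The integrand is therefore at most $2N(\Pre(p))$. Since $|\mu|_x=\sum_e w_\mu(e)|e|$, this proves \eqref{Eq:Length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:One}]
Call a finite set $Q\subset T_x$ \emph{dense} if
\[
\#Q\geq2\qquad\text{and}\qquad 2N(Q)\geq\kappa\,(\#Q-1).
\]
The left side of \eqref{Eq:Length} is $\kappa$ times the left side of \eqref{Eq:Volume}, and the latter is positive. Edges with $|\phi(e)|=|e|$ and points with $\#\Pre(p)=1$ contribute to neither right side. Comparing the remaining terms, we see that one of two cases occurs.

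\smallskip\noindent
\emph{Case 1: some edge $e$ has $|\phi(e)|<|e|$ and $w_\mu(e)\geq\kappa$.}
Let $x_\ep$ be $x$ with $e$ shortened by $\ep$. For small $\ep$ it still admits a $1$--Lipschitz difference of markings to $y$, and $\mu$ has lost length $w_\mu(e)\,\ep\geq\kappa\,\ep$.

\smallskip\noindent
\emph{Case 2: $\Pre(p)$ is dense for some generic $p$.}
Let $Q$ be a minimal dense subset of $\Pre(p)$, and take $v$ and $\sigma$ from Lemma~\ref{Lem:Peak}. For $\eta\in\sigma$, let $Q_\eta$ consist of the points of $Q$ that lie in the direction $\eta$ from $v$. These sets partition $Q$ into non-empty proper subsets. Each is a single point or fails to be dense, so
\[
2N(Q_\eta)\leq\kappa\,(\#Q_\eta-1).
\]
A line meets at most two of the sets $Q_\eta$. If it meets two, then it takes a turn in $\sigma$ at $v$, and it contributes $c_L$ more to $N(Q)$ than to $\sum_\eta N(Q_\eta)$. Otherwise it contributes equally to both. Therefore
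\[
2\,w_\mu(\sigma)\geq 2N(Q)-\sum_{\eta\in\sigma}2N(Q_\eta)
\geq\kappa\,(\#Q-1)-\kappa\,(\#Q-\#\sigma)=\kappa\,(\#\sigma-1).
\]
By \eqref{Eq:Fold} and Lemma~\ref{Lem:Peak}, the graphs $x_\ep=x\big(\sigma,\ep/(\#\sigma-1)\big)$ are as required.
\end{proof}

\begin{example}
Consider the example from the introduction of \cite{QR}, rescaled. The graph $y$ is a rose with petals $a,b,c$ of length $1$, and $x$ is a rose with petals $ac^2,bc,c$ of lengths $3,2,1$. For $\mu=a$ we have $\kappa=4/3$. Folding the terminal ends of $ac^2$ and $c$ shortens $a$ at rate $2$, but does not shorten $b$. For $\mu=b$ we have $\kappa=2/3$. Folding the terminal ends of $bc$ and $c$ shortens $b$ at rate $2$, but does not shorten $a$. Folding all three ends shortens $a$ only at rate $1$ per unit of volume. So the move has to depend on $\mu$.
\end{example}

\section{Midpoints}\label{Sec:Midpoints}

We now control all loops at once.

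\begin{theorem}\label{Thm:Midpoint}
If $y\preceq x$, then there is a point $z\in I(x,y)$ such that, for every loop $\alpha$,
\[
|z|=\frac{|x|+|y|}2\qquad\text{and}\qquad|\alpha|_z\leq\frac{|\alpha|_x+|\alpha|_y}2.
\]
\end{theorem}

\begin{proof}
We may assume $x\neq y$. Let $V=(|x|+|y|)/2$. The set $K=\{z\in I(x,y):|z|\geq V\}$ is compact and contains $x$. Enumerate the loops as $\alpha_1,\alpha_2,\dots$, and define the \emph{excess} of $\alpha_i$ at $z$ by
\[
E_i(z)=|\alpha_i|_z-|\alpha_i|_y-\kappa_i\big(|z|-|y|\big),
\qquad\text{where}\quad
\kappa_i=\frac{|\alpha_i|_x-|\alpha_i|_y}{|x|-|y|}.
\]
Then $E_i(x)=0$, and we are looking for $z\in K$ with $|z|=V$ and $E_i(z)\leq0$ for all $i$. Write $E_i^+=\max(E_i,0)$. For each integer $k\geq1$, let $z^k$ be a point where
\[
G_k(z)=|z|+k\sum_{i\leq k}E_i^+(z)^2
\]
attains its minimum on $K$.

We claim that $|z^k|=V$. Suppose instead that $u=z^k$ has $|u|>V$. Put
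\[
c_i=E_i^+(u),\qquad\mu=\sum_{i\leq k}c_i\alpha_i,\qquad\kappa=\frac{|\mu|_u-|\mu|_y}{|u|-|y|}.
\]
The inequality $\sum c_iE_i(u)=\sum c_i^2\geq0$ says precisely that $\kappa\geq\sum c_i\kappa_i$. Apply Theorem~\ref{Thm:One} to $y\preceq u$ and $\mu$. The resulting points $u_\ep$ lie in $K$ for small $\ep$. We have $E_i(u_\ep)=E_i(u)+b_i\ep$ for some constants $b_i$, and
\[
\ep\sum c_ib_i=|\mu|_{u_\ep}-|\mu|_u+\ep\sum c_i\kappa_i\leq-\kappa\,\ep+\kappa\,\ep=0.
\]
Since $E_i^+(u_\ep)\leq|c_i+b_i\ep|$, it follows that
\[
G_k(u_\ep)\leq|u|-\ep+k\sum(c_i+b_i\ep)^2\leq G_k(u)-\ep+k\,\ep^2\sum b_i^2.
\]
For small $\ep>0$ this is less than $G_k(u)$, a contradiction. The claim follows.

Finally, $G_k(z^k)\leq G_k(x)=|x|$, so $E_i^+(z^k)^2\leq|x|/k$ for $i\leq k$. Any accumulation point $z$ of the sequence $z^k$ thus has $|z|=V$ and $E_i(z)\leq0$ for all $i$.
\end{proof}

\section{Construction of the geodesic}\label{Sec:Geodesic}

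We prove Theorem~\ref{Thm:Length} in the following sharper form.

\begin{theorem}\label{Thm:Average}
Let $x,y\in\CV$ be distinct and let $D=d(x,y)$. There is a geodesic $\gamma\from[0,D]\to\CV$ from $x$ to $y$ such that, for every loop $\alpha$ and every $r\in[0,D]$,
\[
|\alpha|_{\gamma(r)}\leq(1-\theta)\,|\alpha|_x+\theta\,|\alpha|_y,
\qquad\text{where}\quad\theta=\frac{e^r-1}{e^D-1}.
\]
\end{theorem}

\begin{proof}
Let $z_0=x$, and let $z_1$ be $y$ scaled by $e^{-D}$. By (F1), $z_1\preceq z_0$. Define $z_t$ for all dyadic $t\in[0,1]$ by applying Theorem~\ref{Thm:Midpoint} repeatedly to consecutive points. By induction, for dyadic $s<t$ and every loop $\alpha$,
\begin{equation}\label{Eq:Chain}
z_t\preceq z_s,\qquad
|z_t|=(1-t)+te^{-D},\qquad
|\alpha|_{z_t}\leq(1-t)\,|\alpha|_x+te^{-D}|\alpha|_y.
\end{equation}
For any other $t$, let $z_t$ be an accumulation point in the compact set $I(z_0,z_1)$ of a sequence $z_{t_i}$ with $t_i$ dyadic and $t_i\to t$. The conditions in \eqref{Eq:Chain} are closed, so they hold for all real $s<t$ in $[0,1]$. The path $t\mapsto z_t$ is continuous. Indeed, any accumulation point of $z_s$ as $s\to t$ is comparable to $z_t$ under $\preceq$ and has the same volume, so it equals $z_t$ by Lemma~\ref{Lem:Order}.

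For $s\leq t$, the same lemma gives
\[
d(x,\hat z_s)\leq\log\frac{|z_0|}{|z_s|},\qquad
d(\hat z_s,\hat z_t)\leq\log\frac{|z_s|}{|z_t|},\qquad
d(\hat z_t,y)\leq\log\frac{|z_t|}{|z_1|}.
\]
The right sides add up to $D=d(x,y)$. By the triangle inequality, all three are equalities. Hence $\gamma(r)=\hat z_t$, where $r=-\log|z_t|$, is a geodesic from $x$ to $y$. Dividing the last inequality of \eqref{Eq:Chain} by $|z_t|=e^{-r}$ bounds $|\alpha|_{\gamma(r)}$ by a convex combination of $|\alpha|_x$ and $|\alpha|_y$. As $t=(1-e^{-r})/(1-e^{-D})$, the coefficient of $|\alpha|_y$ is $te^{r-D}=\theta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Length} and \ref{Thm:Balls}]
Theorem~\ref{Thm:Length} is trivial if $x=y$, and otherwise follows from Theorem~\ref{Thm:Average} because $0\leq\theta\leq1$. For $y,z\in\Bo(x,R)$, let $\gamma$ be the geodesic from $y$ to $z$ given by Theorem~\ref{Thm:Length}. By (F1), every loop satisfies
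\[
|\alpha|_{\gamma(r)}\leq\max\big(|\alpha|_y,|\alpha|_z\big)\leq e^R|\alpha|_x,
\]
and so, by (F1) again, $d(x,\gamma(r))\leq R$.
\end{proof}

\end{document}
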